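\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\sfth}{\mathsf{TH}}
\newcommand{\out}{\widehat{\mathsf{TH}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{The Optimal Number of Noisy Queries\\ for the Threshold Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study the expected number of queries needed to decide, with error probability at most $\delta$, whether at least $k$ of $n$ bits equal one, when each answer is flipped with probability $p$. Put $m=\min\{k,n-k+1\}$. We prove that for all $n$, $k$ and all $p,\delta\in(0,1/2)$ the optimum is
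\[
\frac{1-2\delta}{D_{\mathsf{KL}}(p\|1-p)}\Big(n\log m+(n-m+1)\log\big(\tfrac1\delta+\log m\big)\Big)+O\Big(\frac{n}{(1-2p)^2}\Big),
\]
with an absolute implied constant. For fixed $p$ we also determine the linear term. For $\delta=o(1)$ we determine the optimum within a factor $1+o(1)$, however $p$ varies with $n$. The formula $(1+o(1))\,n\log(m/\delta)/D_{\mathsf{KL}}(p\|1-p)$ was proved by Wang, Ghaddar, Zhu and Wang for $m=o(n)$, and stated by Gu, Li and Xu for all $m$. We show that it is not valid in general: for $\mathsf{MAJORITY}$ it can be too large by a factor of two.
\end{abstract}

\section{Introduction}
A computation on unreliable data has to repeat some of its measurements, and one would like to know how many repetitions are unavoidable. In the model of Feige, Raghavan, Peleg and Upfal~\cite{FRPU}, a randomized algorithm adaptively queries the bits of an unknown $\bx\in\{0,1\}^n$. Each answer is wrong independently with a known probability $p\in(0,1/2)$.

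We consider the threshold function $\sfth_k(\bx)=\one\{\sum_i x_i\ge k\}$, where $1\le k\le n$. Let $M$ be the number of queries an algorithm makes. Let $N=N(n,k,p,\delta)$ be the infimum of $\max_{\bx}\E[M|\bx]$ over algorithms that err with probability at most $\delta\in(0,1/2)$ on every input. Write
\[
\ell=n-k+1,\qquad m=\min\{k,\ell\},\qquad D=D_{\mathsf{KL}}(p\|1-p)=(1-2p)\log\tfrac{1-p}{p}.
\]
For fixed $p$ and $\delta=o(1)$, Wang, Ghaddar, Zhu and Wang~\cite{WGZW} proved
\begin{equation}\label{eq:old}
(1-o(1))\frac{(n-m)\log(m/\delta)}{D}\le N\le(1+o(1))\frac{n\log(m/\delta)}{D}.
\end{equation}
They asked how to close the gap, and what happens when $p\to0$ or $p\to1/2$. Gu, Li and Xu~\cite{GLX25} subsequently stated that the upper bound in~\eqref{eq:old} is tight for every $k$.

We show that neither side of~\eqref{eq:old} is tight in general. In the same setting,
\begin{equation}\label{eq:first}
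N=(1+o(1))\frac{n\log m+(n-m+1)\log(1/\delta)}{D}.
\end{equation}
The first term pays for finding a certificate, which consists of $k$ ones or $\ell$ zeros. The second pays for confirming it, and involves only the bits of the certificate. For example, take $\mathsf{MAJORITY}$ with $p=1/3$ and $\delta=1/n$. The coefficient of $n\log n$ is about $6.49$, while~\eqref{eq:old} places it between $4.33$ and $8.66$.

Our main result is a pair of non-asymptotic bounds that are much more precise than~\eqref{eq:first}. For fixed $p$, they determine $N$ up to $o(n)$ queries whenever $m/\delta\to\infty$, and up to $o(1)$ queries when $\delta\le n^{-3}$. For $\delta=o(1)$, their ratio tends to one uniformly in $p$. We also find $\lim N/n$ for fixed $k$, $p$ and $\delta$, and we show that~\eqref{eq:first} can be attained with a fixed query budget.

\subsection{Related Work}
The order $\Theta(n\log(m/\delta))$ is due to~\cite{FRPU}. For $\delta=o(1)$, the leading constant was found for $\mathsf{OR}$ in~\cite{ZWGJW} and for $m=o(n)$ in~\cite{WGZW}. The paper~\cite{GLX25} gives simpler proofs for $m=o(n)$, and treats $m=\Theta(n)$ by a reduction; see Remark~\ref{rem:GLX}. The recent work~\cite{GLX26} gives lower bounds for general Boolean functions, up to constant factors. These papers obtain the term $n\log m$ by passing to a model with a non-adaptive phase followed by noiseless queries. Our converse takes a different route.

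Several of our ingredients have earlier sources. Testing the component of rank $k$ is a classical strategy for noiseless $k$-out-of-$n$ systems~\cite{BenDov,SB}. Sampling so as to confirm the currently likeliest hypothesis goes back to Chernoff~\cite{Chernoff}, and rules based on ranked log-likelihood ratios appear in~\cite{CZ,SF}. Unequal upper and lower barriers are used in~\cite{GLX25}. Saving queries by giving up at random is known from noisy search~\cite{BH,GX}. Lemma~\ref{lem:single} is a version of the prevailing-charge argument for the Gittins index~\cite{Weber,DTW}. The facts about symmetric polynomials that we use are classical~\cite[\S2.22]{HLP}.

\subsection{Notation}
Logarithms are natural, and $|\bx|$ is the number of ones in $\bx$. We write $\P_h$ and $\E_h$ when the input is uniform subject to $|\bx|=h$. The output of an algorithm is $\out$. Implied constants are absolute, except that they may depend on parameters declared to be fixed. We set
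\[
\rho=\frac{p}{1-p},\qquad \lambda=\log\frac1\rho,\qquad \Delta=\frac{n}{1-\rho}.
\]
Thus $D=(1-2p)\lambda$, $\ 1-\rho\le\lambda$, and $1-2p\le1-\rho\le2(1-2p)$.

All answers may be sampled in advance. The \emph{tape} of bit $i$ is the random walk $W_i(t)$ that counts ones minus zeros among its first $t$ answers. The \emph{score} $S_i$ is the position of this walk after the queries made so far. The tape of a one drifts up, and the tape of a zero drifts down. Let $Y_i=-\min_tW_i(t)$ for a one and $Y_i=\max_tW_i(t)$ for a zero. The gambler's ruin formula gives $\P(Y_i\ge y)=\rho^y$ for integers $y\ge0$. When $\E[M|\bx]<\infty$, Wald's identity for the final scores reads
\begin{equation}\label{eq:wald}
(1-2p)\,\E[M|\bx]=\E\Big[\sum_i(2x_i-1)S_i\,\Big|\,\bx\Big].
\end{equation}

\section{Main Results}
Let $g$ be the convex decreasing function on $(0,\infty)$ that satisfies $g(\rho^j)=j$ for all integers $j$ and is linear between these points. For independent uniform variables $U_1,U_2,\ldots$ on $(0,1)$, let
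\[
G(r)=\E\,g(\min\{U_1,\ldots,U_r\}),\qquad G(0)=0.
\]
Define
\[
\phi_0(\eps)=\ell\,g(\eps/k)+(k-1)G(\ell),\qquad \phi_1(\eps)=k\,g(\eps/\ell)+(\ell-1)G(k),
\]
and
\begin{equation}\label{eq:Phi}
\Phi=\inf_{0<\beta_0,\beta_1\le\delta}\ \frac{q}{1-2p}\max\Big\{\phi_0\Big(\frac{\beta_0}{q}\Big),\phi_1\Big(\frac{\beta_1}{q}\Big)\Big\},
\qquad\text{where } q=1-2\delta+\beta_0+\beta_1.
\end{equation}

\begin{theorem}[Converse]\label{thm:conv}
There is an absolute constant $C$ such that, for all $1\le k\le n$ and $p,\delta\in(0,1/2)$,
\[
N\ge\Phi-C\sqrt\kappa\,\log\frac1\kappa\cdot\frac{n}{(1-2p)^2},
\qquad\text{where }\kappa=\min\Big\{\delta,\frac{\log(1/p)}{\log m}\Big\}.
\]
For $m=1$ we read $\kappa=\delta$.
\end{theorem}
Section~\ref{sec:lower} outlines the proof, and Appendix~\ref{app:conv} gives it in full.

\begin{theorem}[Achievability]\label{thm:ach}
For all $1\le k\le n$ and $p,\delta\in(0,1/2)$, we have $N\le\Phi$.
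\end{theorem}
The algorithm is given in Section~\ref{sec:upper} and analyzed in Appendix~\ref{app:ach}. For fixed $p$, the two theorems give $N=\Phi-o(n)$ whenever $m/\delta\to\infty$. The next two corollaries, proved in Appendix~\ref{app:cor}, remove the optimization in~\eqref{eq:Phi}.

\begin{corollary}[Explicit form]\label{cor:explicit}
Uniformly in all four parameters,
\[
N=\frac{1-2\delta}{D}\Big(n\log m+(n-m+1)\log\big(\tfrac1\delta+\log m\big)\Big)+O\Big(\frac{n}{(1-2p)^2}\Big).
\]
\end{corollary}
This implies~\eqref{eq:first}. It also covers constant error. For fixed $p$ and $\delta=1/3$, for instance, $\mathsf{MAJORITY}$ has $N=\frac{n\log n}{3D}+\frac{n\log\log n}{6D}+O(n)$.

\begin{remark}[Comparison with~\cite{GLX25}]\label{rem:GLX}
Theorem~1.3 in the arXiv version of~\cite{GLX25} asserts that $N=(1\pm o(1))n\log(m/\delta)/D$ for fixed $p$, all $k$ and all $\delta=o(1)$. This agrees with~\eqref{eq:first} if $m=o(n)$ or $\log(1/\delta)=o(\log n)$. It fails if $m=\Theta(n)$ and $\delta\le n^{-\Omega(1)}$, as Theorem~\ref{thm:ach} alone shows. The overview of their reduction appeals to a majority algorithm spending equally on zeros and on ones. An optimal algorithm instead spends more on whichever value is in the majority.
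\end{remark}

\begin{corollary}[Varying $p$]\label{cor:p}
Let $\Psi=\max\{\phi_0(\delta),\phi_1(\delta)\}/(1-2p)$. Uniformly in all four parameters,
\[
\Big(1-O\big(\sqrt\delta\log\tfrac1\delta\big)\Big)\Psi\le N\le\Psi.
\]
In particular, if $p$ is fixed and $\delta\le n^{-3}$, then $N=\Psi-o(1)$.
\end{corollary}
For small $p$, the exact shapes of $g$ and $G$ affect the leading term. For example, take $n=2k-1$, $\delta=n^{-1/2}$ and $p=c/n$ with $c>0$ fixed. Then $g(\delta/k)\to2$ and $G(k)\to1+\int_0^1(1-e^{-cv/2})\,dv$, so $N/n\to2-(1-e^{-c/2})/c$.

When $k$, $p$ and $\delta$ are all fixed, the error term in Theorem~\ref{thm:conv} has the same order as $N$. The answer is then given by a stopping problem that does not involve $n$. An unknown number $h\ge0$ of independent uniform points lie in $(0,1)$. A \emph{scanning rule} lowers a level from $1$ and sees each point when the level reaches it. It stops at some level $\sigma>0$, possibly using randomization, and guesses whether $h\ge k$. Let $c_{k,p}(\delta)$ be the infimum of $\sup_h\E[g(\sigma)|h]$ over rules that err with probability at most $\delta$ for every $h$.

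\begin{theorem}[Fixed threshold and fixed error]\label{thm:const}
For fixed $k$, $p$ and $\delta$, we have $N/n\to c_{k,p}(\delta)/(1-2p)$. For the $\mathsf{OR}$ function, $c_{1,p}(\delta)=(1-\delta)\,g\big(\delta/(1-\delta)\big)$.
\end{theorem}
For example, $\mathsf{OR}$ with $p=\delta=1/3$ takes $(2+o(1))n$ queries. Complementing the input and the output exchanges $k$ and $\ell$, so the theorem also covers fixed $\ell$. The proof is in Appendix~\ref{app:const}.

\begin{theorem}[Fixed-length algorithms]\label{thm:fixed}
Let $p$ be fixed, $n\to\infty$ and $\delta=o(1)$. For every $k$, some algorithm with error probability at most $\delta$ never makes more than $(1+o(1))\big(n\log m+(n-m+1)\log(1/\delta)\big)/D$ queries.
\end{theorem}
By~\eqref{eq:first} this is optimal. The fixed-length result of~\cite{WGZW} assumes $\delta\ge n^{-1+\Omega(1)}$ and attains the upper bound in~\eqref{eq:old}. We prove Theorem~\ref{thm:fixed} in Appendix~\ref{app:ach}.

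\section{Main Idea in the Proof of the Lower Bound}\label{sec:lower}
Let the input be uniform of weight $k-1$. The two terms of $\phi_0$ account for the queries to zeros and the queries to ones. We bound the first by comparison with weight $k$, and the second by comparison with weight $k-2$.

\emph{\textbf{Charging exposed bits.}}
Allow an idealized algorithm to read the whole infinite tape of a bit, and call such a bit \emph{exposed}. To expose a one whose tape first falls to $-y$, the algorithm must be willing to follow a zero to that depth. Lemma~\ref{lem:single} turns this into a charge of $\rho^{-y}/(1-\rho)$ for each exposed one. The charges depend only on the tapes. So if all the ones, or all but one of them, are exposed, the total charge can be bounded without knowing the query strategy. This calculation produces exactly $g$ and $G$.

\emph{\textbf{Completing an algorithm.}}
A real algorithm exposes nothing. We therefore continue it after it halts, and bound the cost of the continuation. If its transcript is almost equally likely under weights $k-1$ and $k$, we start again from scratch. This happens with probability at most about $2\delta$, which explains the factor $1-2\delta$.

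\emph{\textbf{Informative transcripts locate the input.}}
On the other transcripts, the continuation is cheap. The likelihoods of a transcript under the different weights are normalized elementary symmetric polynomials. If the posterior law of the input is spread out, these likelihoods are nearly geometric over a long range of weights. A ratio noticeably different from one would then make the transcript far likelier under some other weight, and such transcripts are rare. Hence a sample from the posterior is usually close to the input, and it tells the continuation which bits to expose first.

\section{Main Idea in the Proof of the Upper Bound}\label{sec:upper}
A search for $k$ ones would work on the $k$ highest scores, and a search for $\ell$ zeros would work on the $\ell$ lowest. Since $k+\ell=n+1$, exactly one bit belongs to both groups. We call it the \emph{pivot}. Algorithm~\ref{alg:pivot} always queries the pivot.

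\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Pivot}}\label{alg:pivot}
\KwData{Threshold $k$, integer barriers $A,B\ge0$.}
\KwResult{Estimate of $\sfth_k(\bx)$.}
Set $S_i\gets0$ and draw independent uniform $\Theta_i\in(0,1)$ for $i=1,\ldots,n$\;
\While{true}{
Let $j$ be the bit with the $k$-th largest key $S_j+\Theta_j$\;
\lIf{$S_j\ge A$}{\Return $1$}
\lIf{$S_j\le-B$}{\Return $0$}
Query bit $j$. Add $1$ to $S_j$ if the answer is $1$, and subtract $1$ otherwise\;
}
\end{algorithm}

Suppose that $|\bx|<k$. At most $\ell$ scores are ever negative, so the zeros contribute at most $\ell B$ to~\eqref{eq:wald}. A one is queried only while it ranks below some member of a fixed set of $\ell$ zeros. Its expected final score is therefore at most $G(\ell)$, \emph{however large $A$ is}. This is why the ones do not pay for the confidence level $\delta$.

\section{Conclusion and Discussion}
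Querying the bit of rank $k$, with suitably randomized barriers, is optimal up to $o(n)$ queries for fixed $p$ and $m/\delta\to\infty$. It is optimal up to a factor $1+o(1)$ for arbitrary $p$ and $\delta=o(1)$. Two questions remain.

\paragraph{Constant error with $\kappa$ bounded away from zero.}
Here we obtain the leading constant only for fixed $m$ and $p$, and a closed form only for $m=1$. If, say, $\delta=1/3$ and $p=1/m\to0$, our bounds leave an additive gap of order $n$.

\paragraph{Lower-order terms for a fixed budget.}
Theorem~\ref{thm:fixed} matches only the leading term of $N$. We do not know the order of the extra cost of a fixed budget.

\appendices
\section{Detailed Proof of Theorem~\ref{thm:conv}}\label{app:conv}

\subsection{Preliminaries}
Put $\gamma(u)=\rho^{-j}/(1-\rho)$ for $u\in(\rho^{j+1},\rho^j]$. Then $\gamma$ is non-increasing, and
\begin{equation}\label{eq:gamma}
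g(s)=\int_s^1\gamma(u)\,du,\qquad G(r)=\int_0^1\gamma(u)\big(1-(1-u)^r\big)\,du,\qquad u\gamma(u)\le\frac1{1-\rho}.
\end{equation}
Let $\Theta_i$ be uniform on $(0,1)$ and independent of the tapes. Since $\P(Y_i=y)=\rho^y-\rho^{y+1}$, we can write
\begin{equation}\label{eq:unif}
Y_i+\Theta_i=g(U_i),\qquad\text{where $U_i$ is uniform on $(0,1)$ and }\gamma(U_i)=\frac{\rho^{-Y_i}}{1-\rho}.
\end{equation}

\begin{lemma}\label{lem:est}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\phi_i(\eps')\ge\phi_i(\eps)-\Delta\log t$ whenever $t\ge1$ and $0<\eps'\le t\eps$.
\item[(b)] $\E\,g(\min\{s,U_1,\ldots,U_r\})\le g(s)+rs/(1-\rho)$ for $0<s\le1$.
\item[(c)] $0\le\phi_0(\eps)-\big(n\log m+\ell\log(1/\eps)\big)/\lambda\le3\Delta$. The same holds for $\phi_1$, with $k$ in place of $\ell$.
\item[(d)] $\frac12\log(1/p)\le\lambda/(1-\rho)\le2\log(1/p)$.
\end{enumerate}
\end{lemma}

\emph{\textbf{Probes.}}
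A \emph{probe} of a bit queries it until its score is one less than at the start of the probe. If this never happens, the probe reads the whole tape. The bit is then \emph{exposed}, and later probes of it are skipped. Whatever the past, a probe of a zero ends almost surely and takes $1/(1-2p)$ queries on average. A probe of a one exposes it with probability $1-\rho$.

A \emph{completed algorithm} runs an ordinary algorithm and then performs an adaptive sequence of probes. It may carry on after exposing a bit. This is only a device for the analysis: it is a function of the tapes and of independent randomness. Let $\tau_i\le\infty$ be the number of entries of tape $i$ that it reads. Once the other tapes and the randomness are fixed, $\tau_i$ is a stopping time of tape $i$. Indeed, whether entry $t+1$ is ever requested depends only on the first $t$ entries.

\emph{\textbf{Sweeps.}}
A \emph{sweep} draws fresh independent uniform $\Theta_i'\in(0,1)$ and starts a clock at $0$. It probes bit $i$ at the times $\Theta_i',1+\Theta_i',2+\Theta_i',\ldots$. As in~\eqref{eq:unif}, the ones not yet exposed become exposed at independent times distributed as $g(U_1)$. Suppose the sweep stops at a time $V$ determined by these exposure times and independent randomness. Then $V$ is independent of the offset $\Theta_i'$ of any zero, so each zero receives $\E V$ probes on average.

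\subsection{Main Steps}
\begin{proposition}\label{prop:charge}
Let $0\le h<n$. Suppose that a completed algorithm almost surely exposes at least $h$ ones under $\P_{h+1}$. Then
\[
(1-2p)\,\E_h\sum_{i:x_i=0}\tau_i\ge(n-h)G(h).
\]
If it also exposes all $h+1$ ones with probability at least $1-\eps$, where $\eps>0$, then
\[
(1-2p)\,\E_h\sum_{i:x_i=0}\tau_i\ge(n-h)\,g\Big(\frac{\eps}{h+1}\Big)-\eps\Delta.
\]
\end{proposition}

Fix an ordinary algorithm with error probability at most $\delta$ and finite expected cost on every input. Its transcript $T$ lists its queries, their answers and its output. For a parameter $\eta\in(0,1/4]$, let $\ci$ be the event that the transcript takes a value $t$ with
\[
\Big|\log\frac{\P_k(T=t)}{\P_{k-1}(T=t)}\Big|>\eta.
\]
For the rest of this appendix, put
\[
\beta_0=\P_k(\ci,\ \out=0),\qquad\beta_1=\P_{k-1}(\ci,\ \out=1),\qquad\beta=\beta_0+\beta_1,\qquad\bar q=1-2\delta+\beta.
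\]
Then $\beta_0,\beta_1\le\delta$. Adding the error probabilities under the two weights gives $2\delta\ge\beta+e^{-\eta}\P_h(\ci^c)$ for $h\in\{k-1,k\}$. Hence
\begin{equation}\label{eq:giveup}
\P_h(\ci^c)\le1-\bar q+\eta\qquad\text{for }h\in\{k-1,k\}.
\end{equation}

Given $T$, use fresh randomness to draw $\bx'$ from the posterior law $\P_{k-1}(\bx\in\cdot\,|T)$. Under $\P_{k-1}$, let $2R$ be the Hamming distance between $\bx$ and $\bx'$.

\begin{proposition}\label{prop:locate}
$\E_{k-1}\big[\log(R/\eta);\ \ci,\ R\ge1\big]=O\big(\eta+\sqrt\beta\log(1/\eta)\big)$.
\end{proposition}

\begin{proposition}\label{prop:main}
For $i\in\{0,1\}$ and $0<\eps\le1$,
\[
(1-2p)\max_{\bx}\E[M|\bx]\ge\phi_i\big(\beta_i+2\eta+(1-\bar q)\eps\big)-(1-\bar q+\eta)\,\phi_i(\eps)-O\Big(\Delta\big(\eps+\eta+\sqrt\beta\log\tfrac1\eta\big)\Big).
\]
\end{proposition}

We now deduce Theorem~\ref{thm:conv}. Redefine $\kappa=\min\{\delta,6\log(1/p)/\log m\}$. This multiplies $\sqrt\kappa\log(1/\kappa)$ by at most $\sqrt6$. Choose
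\[
\eta=\kappa^2,\qquad\beta_i'=\min\{\beta_i+2\eta,\ (1-2\delta)\kappa\},\qquad q=1-2\delta+\beta_0'+\beta_1',\qquad\eps_i=\beta_i'/q.
\]
The pair $(\beta_0',\beta_1')$ is admissible in~\eqref{eq:Phi}. Let $d_i=\beta_i+2\eta-\beta_i'\ge0$ and $d=d_0+d_1$. Then
\[
\bar q=q+d-4\eta,\qquad\beta\le2\kappa+d,\qquad\eps_i\le\kappa.
\]
If $d_i>0$, then $\eps_i\ge\kappa/(1+2\kappa)\ge\kappa/2$. If $d_i=0$, then $\eps_i\ge2\eta$. In both cases $\eps_i\ge\eta$, and
\[
\beta_i+2\eta+(1-\bar q)\eps_i=d_i+(1-d+4\eta)\eps_i\le(1+4\eta+2d/\kappa)\,\eps_i.
\]
Lemma~\ref{lem:est}(c),(d) give $\phi_i(\eps_i)=O(\Delta/\kappa)$, so $\eta\phi_i(\eps_i)=O(\kappa\Delta)$. Apply Proposition~\ref{prop:main} with $\eps=\eps_i$, and then Lemma~\ref{lem:est}(a). For an absolute constant $C_1$, we obtain
\begin{equation}\label{eq:last}
(1-2p)\max_{\bx}\E[M|\bx]\ge q\,\phi_i(\eps_i)+d\Big(\phi_i(\eps_i)-\frac{2\Delta}{\kappa}\Big)-C_1\Delta\big(\sqrt\kappa+\sqrt d\big)\log\frac1\kappa.
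\end{equation}

\emph{\textbf{Case 1: $\kappa=\delta$.}} Since $\beta_i\le\delta$, we have $d\le8\kappa^2$. The terms of~\eqref{eq:last} that contain $d$ therefore total at least $-O(\Delta\kappa\log(1/\kappa))$.

\emph{\textbf{Case 2: $\kappa=6\log(1/p)/\log m$.}} Lemma~\ref{lem:est}(c),(d) give $\phi_i(\eps_i)\ge n\log m/\lambda\ge3\Delta/\kappa$. The terms that contain $d$ therefore total at least
\[
\Delta\Big(\frac d\kappa-C_1\sqrt d\,\log\frac1\kappa\Big)\ge-\frac{C_1^2}{4}\,\Delta\,\kappa\log^2\frac1\kappa.
\]

In both cases, the right side of~\eqref{eq:last} is at least $q\phi_i(\eps_i)-O(\Delta\sqrt\kappa\log(1/\kappa))$. Taking the maximum over $i$ and dividing by $1-2p$ proves Theorem~\ref{thm:conv}.

\subsection{Proof of Propositions}
We need one fact about a single tape $W$. Let $\P^0$ and $\P^1$ be its laws when the bit is zero and one, and let $Y=-\min_tW(t)$.

\begin{lemma}\label{lem:single}
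Every stopping time $\tau\le\infty$ of $W$ satisfies
$(1-2p)\,\E^0\tau\ge\E^1\big[\rho^{-Y}/(1-\rho);\ \tau=\infty\big]$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:charge}]
Let $|\bx|=h$ and $x_i=0$, and let $\mathbf y$ be $\bx$ with bit $i$ set to one. The other tapes have the same law under both inputs. Conditioning on them and on the randomness, Lemma~\ref{lem:single} and~\eqref{eq:unif} give
\[
(1-2p)\,\E[\tau_i|\bx]\ge\E\big[\gamma(U_i)\one\{i\text{ exposed}\}\,\big|\,\mathbf y\big].
\]
Sum over all such pairs $(\bx,i)$ and divide by $\binom nh$. With $r=h+1$, this yields
\begin{equation}\label{eq:charge}
(1-2p)\,\E_h\sum_{i:x_i=0}\tau_i\ge\frac{n-h}{r}\,\E_r\sum_{i\text{ exposed}}\gamma(U_i).
\end{equation}
Under $\P_r$, let $U_*$ be the smallest $U_i$ among the ones. Its density is $r(1-u)^h$. Let $\ce$ be the event that all the ones are exposed. At most one of them is missed, so
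\[
\sum_{i\text{ exposed}}\gamma(U_i)\ge\Big(\sum_{i:x_i=1}\gamma(U_i)-\gamma(U_*)\Big)+\gamma(U_*)\one_{\ce}.
\]
By~\eqref{eq:gamma}, the bracket has expectation $rG(h)$. This proves the first claim.

The second bound decreases in $\eps$, so we may assume $\eps\le1$. Let $s=\eps/r$. Since $\gamma$ is non-increasing, $(\gamma(U_*)-\gamma(s))(\one_{\ce}-\one\{U_*>s\})\ge0$. Also, $\P_r(\ce)-(1-s)^r\ge1-\eps-e^{-\eps}\ge-\eps^2$. Hence
\[
\frac1r\,\E_r[\gamma(U_*)\one_{\ce}]\ge\int_s^1\gamma(u)(1-u)^h\,du-\eps\,s\gamma(s).
\]
By~\eqref{eq:gamma}, adding $G(h)$ to the right side gives at least $g(s)-\eps/(1-\rho)$. Substituting in~\eqref{eq:charge} proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:locate}]
Let $h=k-1$, and let $w_i=\rho^{-S_i}$ be computed from the final scores. The probability of a transcript under $\bx$ is its probability under the all-zero input times $\prod_{i:x_i=1}w_i$. Let $e_j$ be the $j$-th elementary symmetric polynomial in $w_1,\ldots,w_n$. The likelihood ratio of $T$ between $\P_{h+j}$ and $\P_h$ is then
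\[
\Lambda_j=\frac{e_{h+j}/\binom n{h+j}}{e_h/\binom nh}.
\]
Set $\Lambda_j=0$ if $h+j\notin\{0,\ldots,n\}$. We have $\E_h\Lambda_j\le1$. Newton's inequalities~\cite[\S2.22]{HLP} state that $e_j/\binom nj$ is log-concave in $j$. Therefore
\begin{equation}\label{eq:newton}
\Lambda_j\le\Lambda_1^{\,j}\qquad\text{for every integer $j$, positive or negative.}
\end{equation}

We claim that, for $j\ge1$,
\begin{equation}\label{eq:replica}
\P_h(R\ge2j^2-1\,|\,T)\le2\Lambda_j\Lambda_{-j}.
\end{equation}
The left side vanishes if $j>\min\{h,n-h\}$, so assume otherwise. Expand $e_{h+j}e_{h-j}$ as a sum over pairs of sets. Group the pairs by their intersection and their symmetric difference. A group whose symmetric difference has size $2r$ consists of $\binom{2r}{r+j}$ equal monomials. In $e_h^2$, the same monomial occurs $\binom{2r}{r}$ times. Given $T$, the vectors $\bx$ and $\bx'$ are independent, with probabilities proportional to their monomials. Using also $\binom n{h+j}\binom n{h-j}\le\binom nh^2$, we get
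\[
\Lambda_j\Lambda_{-j}\ge\frac{e_{h+j}e_{h-j}}{e_h^2}=\E_h\bigg[\binom{2R}{R+j}\Big/\binom{2R}{R}\,\bigg|\,T\bigg].
\]
For $R\ge2j^2-1$, the ratio inside is $\prod_{i=1}^j\big(1-\frac j{R+i}\big)\ge1-\frac{j^2}{R+1}\ge\frac12$. This proves~\eqref{eq:replica}.

Taking $j=1$ and using that a probability is at most its square root, we get $\P_h(R\ge1|T)\le\sqrt{2\Lambda_1\Lambda_{-1}}$. Split according to the output and apply the Cauchy--Schwarz inequality:
\[
\P_h(\ci,\ R\ge1)\le\beta_1+\sqrt{2\,\E_h[\Lambda_1;\ \ci,\ \out=0]\;\E_h\Lambda_{-1}}\le\beta_1+\sqrt{2\beta_0}=O(\sqrt\beta).
\]
On $\ci$, inequality~\eqref{eq:newton} shows that one of $\Lambda_j$ and $\Lambda_{-j}$ is at most $e^{-\eta j}$. Their product is then at most $e^{-\eta j}(\Lambda_j+\Lambda_{-j})$. So~\eqref{eq:replica} gives $\P_h(\ci,\ R\ge2j^2-1)\le4e^{-\eta j}$, and
\[
\E_h[R;\ \ci]\le\sum_{j\ge1}(4j+2)\cdot4e^{-\eta j}=O(\eta^{-2}).
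\]
The proposition follows from the last two displays, because $\log(R/\eta)\le4\log(1/\eta)+\eta^3R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Complementing the input and the output preserves $\ci$, and exchanges $k$ with $\ell$ and $\beta_0$ with $\beta_1$. So we may take $i=0$. Write
\[
\xi=\Delta\big(\eps+\eta+\sqrt\beta\log(1/\eta)\big),\qquad\eps'=\beta_0+2\eta+(1-\bar q)\eps.
\]
Let $M_0$ and $M_1$ count the algorithm's queries to zeros and to ones.

\emph{\textbf{Queries to zeros.}}
Complete the algorithm as follows. On $\ci^c$, sweep until the clock has reached $g(\eps/k)$ and at least $k-1$ bits are exposed. On $\ci$, perform three steps.
\begin{enumerate}
\item Draw $\bx'$, and probe each bit $j$ with $x_j'=1$ a total of $b=\lceil\log(n/\eta)/\lambda\rceil$ times.
\item Sweep until at least $k-1$ bits in total are exposed.
\item If $\out=1$, probe every bit $\lceil\log(1/\eta)/\lambda\rceil$ more times.
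\end{enumerate}
Under $\P_k$, at least $k-1$ ones are exposed almost surely. The conditional probability of missing a one is at most $\eps$ on $\ci^c$, and at most $\eta$ on $\ci\cap\{\out=1\}$. By~\eqref{eq:giveup}, the total probability of missing a one is at most $\beta_0+\eta+\eps\P_k(\ci^c)\le\eps'$.

Next we count the expected number of probes of zeros under $\P_{k-1}$. Given $\ci^c$, it is at most $\ell g(\eps/k)+\eps\Delta$ by Lemma~\ref{lem:est}(b). On $\ci$, condition on $T$, $\bx$ and $\bx'$. Step~1 makes $Rb$ probes of zeros. It leaves at most $R+n\rho^b\le R+\eta$ ones unexposed on average. The sweep in Step~2 thus lasts beyond an integer time $t\ge0$ with probability at most $(R+\eta)\rho^t$. Steps~1 and~2 together cost at most
\[
Rb+n\sum_{t\ge0}\min\{1,(R+\eta)\rho^t\}.
\]
For $R=0$, this equals $\eta\Delta$. For $R\ge1$, it is $O(\Delta\log(R/\eta))$. To see this, note that the sum is at most $(2+\log2R)/(1-\rho)$, and that $R\log n\le n\log R+n$. By Proposition~\ref{prop:locate}, Steps~1 and~2 contribute $O(\xi)$ in expectation. Step~3 is performed with probability $\beta_1$, so it also contributes $O(\xi)$.

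Each probe of a zero takes $1/(1-2p)$ queries on average, and $\eps'\Delta=O(\xi)$. The second part of Proposition~\ref{prop:charge}, with $h=k-1$, now gives
\begin{equation}\label{eq:zeros}
(1-2p)\,\E_{k-1}M_0+\P_{k-1}(\ci^c)\,\ell g(\eps/k)\ge\ell g(\eps'/k)-O(\xi).
\end{equation}

\emph{\textbf{Queries to ones.}}
We claim that
\begin{equation}\label{eq:ones}
(1-2p)\,\E_{k-1}M_1+\P_{k-1}(\ci^c)\,(k-1)G(\ell)\ge(k-1)G(\ell)-O(\xi).
\end{equation}
This is trivial for $k=1$. For $k\ge2$, we complete the original algorithm in a second way. We use mirrored probes, which wait for the score to rise by one and therefore expose zeros. On $\ci^c$, sweep until $\ell$ bits are exposed. On $\ci$, first probe each bit $j$ with $x_j'=0$ a total of $b$ times, and then sweep until at least $\ell$ bits in total are exposed.

Under $\P_{k-1}$ there are exactly $\ell$ zeros. Given $\ci^c$, the ones therefore receive $(k-1)G(\ell)$ probes on average. The event $\ci$ contributes $O(\xi)$ probes of ones, by the calculation above. Under $\P_{k-2}$, at least $\ell$ of the $\ell+1$ zeros are exposed almost surely. Apply the first part of Proposition~\ref{prop:charge} with zeros and ones exchanged and with $h=\ell$. Since $n-\ell=k-1$, this gives~\eqref{eq:ones}.

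Adding~\eqref{eq:zeros} and~\eqref{eq:ones} and using~\eqref{eq:giveup} finishes the proof.
\end{proof}

\subsection{Proof of Lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:est}]
Part (a) follows from $\gamma(u)\le1/((1-\rho)u)$ and $k,\ell\le n$. The left side of (b) equals $g(s)+\int_0^s\gamma(u)(1-(1-u)^r)\,du$, and the integrand is at most $r/(1-\rho)$.

For (c), note that $g$ interpolates the convex function $\log(1/s)/\lambda$ at the points where its value is an integer. Hence $0\le g(s)-\log(1/s)/\lambda\le1$. Jensen's inequality, and (b) with $s=1/r$, then give
\[
0\le G(r)-\frac{\log r}{\lambda}\le\frac2{1-\rho}\qquad(r\ge1).
\]
The quantity $\ell\log k+(k-1)\log\ell-n\log m$ equals $(k-1)\log(\ell/k)$ if $k\le\ell$, and $\ell\log(k/\ell)$ otherwise. In both cases it lies in $[0,n]$. Since $n/\lambda\le\Delta$, part (c) follows.

For (d), the ratio $\lambda/(1-e^{-\lambda})$ lies between $\max\{1,\lambda\}$ and $1+\lambda$. Meanwhile, $\log(1/p)=\log(1+e^\lambda)$ lies between $\log2+\lambda/2$ and $\log2+\lambda$.
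\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Assume $\E^0\tau<\infty$. For an integer $y\ge0$, let $t_y$ be the first time at which $W=-y$. Put $\ce=\{t_y\le\tau,\ t_y<\infty\}$ and $\tau'=\min\{\tau,t_{y+1}\}$. When $\tau'<\infty$, put $X=W(\tau')+y$. Convexity gives $g(s)\ge(1-s)/(1-\rho)$ for all $s>0$. As $X$ is an integer, $-X=g(\rho^{-X})\ge(1-\rho^{-X})/(1-\rho)$. Wald's identity now gives
\[
(1-2p)\,\E^0\big[\tau'-\min\{\tau,t_y\}\big]=\E^0[-X;\ \ce]\ge\frac{\P^0(\ce)-\E^0[\rho^{-X};\ \ce]}{1-\rho}.
\]
The likelihood ratio of $\P^1$ to $\P^0$ at time $t$ is $\rho^{-W(t)}$. Therefore
\[
\P^0(\ce)=\rho^{-y}\P^1(\ce),\qquad\E^0[\rho^{-X};\ \ce]=\rho^{-y}\P^1(\ce,\ \tau'<\infty).
\]
The difference of these two quantities is $\rho^{-y}\P^1(\ce,\ \tau'=\infty)=\rho^{-y}\P^1(Y=y,\ \tau=\infty)$. Summing over $y$ proves the lemma.
\end{proof}

\section{Detailed Proof of Theorems~\ref{thm:ach} and~\ref{thm:fixed}}\label{app:ach}
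\subsection{Variable-length Algorithms}
\begin{proposition}\label{prop:pivot}
Let $\eps_0,\eps_1\in(0,1]$. There are random barriers $A,B$ for which Algorithm~\ref{alg:pivot} has the following properties.
\begin{itemize}
\item If $|\bx|<k$, it errs with probability at most $\eps_1$, and $(1-2p)\E[M|\bx]\le\phi_0(\eps_0)$.
\item If $|\bx|\ge k$, it errs with probability at most $\eps_0$, and $(1-2p)\E[M|\bx]\le\phi_1(\eps_1)$.
\end{itemize}
\end{proposition}
To deduce Theorem~\ref{thm:ach}, take any $\beta_0,\beta_1$ admissible in~\eqref{eq:Phi}. Output $0$ at once with probability $\delta-\beta_0$, and output $1$ at once with probability $\delta-\beta_1$. With the remaining probability $q$, run Algorithm~\ref{alg:pivot} with $\eps_i=\beta_i/q$. The error probability is at most $\delta$ on every input, and the expected cost is at most the expression minimized in~\eqref{eq:Phi}.

\begin{proof}[Proof of Proposition~\ref{prop:pivot}]
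Obtain $B$ by rounding $g(\eps_0/k)$ at random to a neighboring integer, preserving its mean. The definition of $g$ gives $\E\rho^B=\eps_0/k$. Obtain $A$ from $g(\eps_1/\ell)$ in the same way. Scores stay in $[-B,A]$, and a bit is never queried at an endpoint, so $\E[M|\bx]<\infty$.

Suppose that $|\bx|<k$, and fix a set $\mathcal Z$ of $\ell$ zeros. Exactly $\ell-1$ bits rank below the pivot. So at every step,
\begin{equation}\label{eq:key}
\text{the key of the pivot is at most the largest key in }\mathcal Z.
\end{equation}

\emph{\textbf{Error analysis.}} By~\eqref{eq:key}, the output is $1$ only if $Y_i\ge A$ for some $i\in\mathcal Z$. This has probability at most $\ell\,\E\rho^A=\eps_1$.

\emph{\textbf{Query analysis.}} A score can become negative only when the pivot has score $0$. At that moment, the $k-1$ bits above the pivot have non-negative scores. Hence at most $\ell$ scores are negative at any time, and $-\sum_{i:x_i=0}S_i\le\ell B$.

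Let $H=\max_{i\in\mathcal Z}(Y_i+\Theta_i)$. By~\eqref{eq:unif}, $\E H=G(\ell)$. By~\eqref{eq:key}, a bit $j$ with $x_j=1$ is queried at score $t$ only if $t+\Theta_j\le H$. Its final score is therefore at most the number of integers $t\ge0$ with $t+\Theta_j\le H$. Since $\Theta_j$ is independent of $H$, this number has mean $\E H$. There are at most $k-1$ ones, so~\eqref{eq:wald} gives
\[
(1-2p)\,\E[M|\bx]\le\ell\,\E B+(k-1)G(\ell)=\phi_0(\eps_0).
\]

The case $|\bx|\ge k$ is symmetric. Negate the scores, replace $\Theta_i$ by $1-\Theta_i$, and exchange $k$ with $\ell$ and $A$ with $B$.
\end{proof}

\subsection{Fixed-length Algorithms}
We prove Theorem~\ref{thm:fixed}. By symmetry, assume $k\le\ell$. Set
\[
B=\Big\lceil\frac{\log(3k/\delta)}{\lambda}\Big\rceil,\qquad L=\Big\lceil\frac{\log(3Bn^2/\delta)}{\lambda}\Big\rceil,\qquad Q=\ell B+k(L-B)+n+1,\qquad t_0=\Big\lceil\frac{(1+n^{-1/4})Q}{1-2p}\Big\rceil.
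\]
Keep querying the pivot. The $k$-th largest score changes by at most one per query. Let $a$ and $-b$ be its largest and smallest values so far, including the initial value $0$. Stop as soon as $b=B$, or $a+b=L$, or $t_0$ queries have been made. Output $1$ if the $k$-th largest score is then positive, and $0$ otherwise.

Since $k\log(n/k)\le n$, we have
\[
\lambda Q=\ell\log\frac k\delta+k\log\frac{Bn^2}{k}+O(n)=n\log k+\ell\log\frac1\delta+O(n\log B).
\]
Here $\log B=o(\log(k/\delta))$ and $\ell\ge n/2$, so $t_0$ has the claimed size. It remains to show that each stopping condition contributes at most $\delta/3$ to the error probability.

\emph{\textbf{Stopping with $b=B$.}} The output is $0$, and $\ell$ scores are at most $-B$. If $|\bx|\ge k$, one of any $k$ fixed ones must have reached $-B$. This has probability at most $k\rho^B\le\delta/3$.

\emph{\textbf{Stopping with $a+b=L$ and $b<B$.}} Fix one of the $B$ possible pairs $(a,b)$. Suppose that $|\bx|<k$ and the output is $1$. At the end, $k$ scores are at least $a$, so some zero has reached $a$. At an earlier time, $\ell$ scores were at most $-b$. As $k+\ell>n$, some tape $j$ visited $-b$ and later $a$. A given zero does this with probability at most $\rho^{a+b}$. If $j$ is a one, then a one reached $-b$ and a zero reached $a$. For a given pair of bits, this also has probability $\rho^{a+b}$. The union bound over bits and over $(a,b)$ gives at most $Bn^2\rho^L\le\delta/3$. A wrong output $0$ is handled symmetrically.

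\emph{\textbf{Exhausting the budget.}} All scores lie in $[-b-1,a+1]$. As shown above, at most $\ell$ of them are negative, and by symmetry at most $k$ are positive. Since $a+b\le L$, $b\le B$ and $k\le\ell$,
\[
\sum_i(2x_i-1)S_i\le k(a+1)+\ell(b+1)\le Q.
\]
The left side is the number of correct answers minus the number of wrong ones. By Hoeffding's inequality, a sum of $t_0$ independent signs of mean $1-2p$ is at most $Q$ with probability $\exp(-\Omega(Q/\sqrt n))$. As $Q=\Omega(n\log(1/\delta))$, this is at most $\delta/3$ for large $n$. \qed

\section{Proof of the Corollaries}\label{app:cor}
\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
By symmetry, assume $k\le\ell$. Theorems~\ref{thm:conv} and~\ref{thm:ach} and Lemma~\ref{lem:est}(c) give $(1-2p)N=J/\lambda+O(\Delta)$, where
\[
J=\inf_{0<\beta_0,\beta_1\le\delta}q\Big(n\log m+\max\Big\{\ell\log\frac q{\beta_0},\ k\log\frac q{\beta_1}\Big\}\Big).
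\]
Let $K=1/\delta+\log m$. Since $n/\lambda\le\Delta$, it suffices to show that $J=(1-2\delta)(n\log m+\ell\log K)+O(n)$. The choice $\beta_0=\beta_1=1/K$ gives the upper bound. For the lower bound, use $q\ge1-2\delta+\beta_0$ and $q\log q\ge-1$. The expression being minimized is then at least
\[
(1-2\delta)\Big(n\log m+\ell\big(\beta_0\log m+\log\tfrac1{\beta_0}\big)\Big)-n.
\]
Finally, $\beta_0\le\delta$ implies $\beta_0\log m\ge\beta_0K-1\ge\log(\beta_0K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:p}]
The choice $\beta_0=\beta_1=\delta$ gives $\Phi\le\Psi$. For any admissible pair, Lemma~\ref{lem:est}(a) and $q\log(1/q)\le1-q\le2\delta$ give
\[
q\,\phi_i(\beta_i/q)\ge(1-2\delta)\phi_i(\delta)-2\delta\Delta.
\]
Also $(1-2p)\Psi\ge\Delta/4$, because $\max\{k,\ell\}\ge n/2$ and $g(s)\ge(1-s)/(1-\rho)$. Since $\kappa\le\delta<1/2$, we have $\sqrt\kappa\log(1/\kappa)=O(\sqrt\delta\log(1/\delta))$. Theorem~\ref{thm:conv} now gives the lower bound. For fixed $p$ and $\delta\le n^{-3}$, it follows that $\Psi-N=O(n\sqrt\delta\log^2(1/\delta))=o(1)$.
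\end{proof}

\section{Detailed Proof of Theorem~\ref{thm:const}}\label{app:const}
Write $c=c_{k,p}$. Scanning down to $\delta/k$ shows that $c$ is finite, and mixing rules shows that it is convex. So $c$ is continuous on $(0,1/2)$. In both bounds below, we fix a small $\zeta>0$, let $n\to\infty$, and then let $\zeta\to0$.

\subsection{Upper Bound}
Take a rule with error at most $\delta-(k+1)\zeta$ and cost at most $c(\delta-(k+1)\zeta)+\zeta$. Make it stop with guess $1$ upon seeing $k$ points, and with guess $0$ upon reaching level $\zeta$. This does not raise the cost, and it adds at most $k\zeta$ to the error.

A sweep implements the rule exactly if we identify level $s$ with clock time $g(s)$ and points with exposures. To get an ordinary algorithm, cut a probe short and declare the bit exposed when its score reaches $a=\lceil2\log n/\lambda\rceil$. This changes the outcome of a probe only if some tape visits $a$ and later a negative value. That has probability at most $n\rho^a\le1/n$, so the error is at most $\delta$ for large $n$.

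At the end, at most $k$ scores are positive, and all scores lie in $[-g(\zeta)-1,a]$. By~\eqref{eq:wald},
\[
(1-2p)\,\E[M|\bx]\le ka+n\big(c(\delta-(k+1)\zeta)+\zeta\big)+g(\zeta)+1.
\]
Hence $\limsup(1-2p)N/n\le c(\delta)$.

\subsection{Lower Bound}
Take an algorithm with error at most $\delta$ and expected cost at most $N+1$. Truncate it to a bounded number of queries, adding $o(1)$ to the error. Now put $a=\lceil\log n/(2\lambda)\rceil$ and $K=\rho^{-a}=\Theta(\sqrt n)$.

\emph{Flag} a bit when its score reaches $a$, and label it with its true value for free. Later answers about that bit can be simulated, so we freeze its score. Let $F$ be the number of flagged bits, and put
\[
\sigma=1-\frac{KF}{n},\qquad w_i=\rho^{-S_i},\qquad s=\frac1n\sum_{i\text{ unflagged}}w_i.
\]
Force a stop as soon as $\sigma\le\zeta$, and in that case output whether at least $k$ labels equal one. For large $n$, we then always have $\sigma\ge\zeta/2$ and $F=O(\sqrt n)$.

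\emph{\textbf{The induced rule.}}
Define a scanning rule that simulates this algorithm, answering all queries to unflagged bits as if they were zeros. At each flag, it lowers the level to the new value of $\sigma$. It labels the flagged bit one exactly when a new point is passed. Let $\widetilde\P_h$ be the law of the simulation with $h$ points. We compare it with $\P_h$, for fixed $h$.

Under $\widetilde\P_h$, the $w_i$ are orthogonal martingales with mean one and values in $(0,K]$. Their sum $ns+KF$ has mean $n$ and variance at most $nK$. Call a transcript \emph{good} if $|s-\sigma|\le n^{-1/5}$ at its end. By Chebyshev's inequality, the transcript is good with probability $1-O(n^{-1/10})$. The probability that two points are passed at the same flag is $O(K/n)$.

Consider a transcript $t$, including its labels, in which $j\le h$ labels equal one. Let $\pi(t)$ be the product of the probabilities of the algorithm's choices and of the answers, with the answers computed as for zeros. Then
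\begin{align*}
\widetilde\P_h(t,\ \text{no two points passed together})&=\pi(t)\,\frac{h!}{(h-j)!}\Big(\frac Kn\Big)^j\sigma^{h-j},\\
\P_h(t)&=\pi(t)\,K^j\,e_{h-j}(w_i:i\text{ unflagged})\Big/\binom nh.
\end{align*}
Since $w_i\le K$, we have $r!\,e_r\ge(ns)^r-\binom r2K(ns)^{r-1}$. For good $t$, the second line is therefore at least $1-O(n^{-1/5})$ times the first. So the two transcript laws are within total variation distance $O(n^{-1/10})$.

\emph{\textbf{Error and cost.}}
A forced stop of the rule gives a wrong guess only if $h\ge k$, and either one of the first $k$ points lies below $\zeta$ or two points are passed together. Hence the rule errs with probability at most $\delta+k\zeta+o(1)$.

Under $\P_h$, there are $n'=n-O(\sqrt n)$ unflagged zeros. As $-S_i=g(w_i)$, Jensen's inequality shows that on good transcripts
\[
-\sum_{i:x_i=0}S_i\ge n'g(ns/n')-aF=n\,g(\sigma)-o(n).
\]
The left side is always at least $-na$, and the transcript fails to be good with probability $O(n^{-1/10})$. Wald's identity for the queries to zeros gives
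\[
\widetilde\E_h\,g(\sigma)\le(1-2p)N/n+o(1).
\]

\emph{\textbf{Large $h$.}}
Choose $h_0$ so that, for $h>h_0$, at least $k$ points lie above $1-\zeta$ with probability at least $1-\zeta$. The estimates above hold simultaneously for all $h\le h_0$. Modify the rule so that it stops with guess $1$ upon seeing $k$ points, and otherwise continues at least to level $1-\zeta$ before announcing its guess. This raises no error probability, and it adds at most $g(1-\zeta)$ to the cost. For $h>h_0$, the error is at most $\zeta$ and the cost is at most $g(1-\zeta)+\zeta g(\zeta/2)$. Therefore
\[
c(\delta+(k+1)\zeta)\le\liminf_{n\to\infty}(1-2p)N/n+g(1-\zeta)+\zeta g(\zeta/2).
\]
Letting $\zeta\to0$ proves the lower bound.

\subsection{The Case \texorpdfstring{$k=1$}{k=1}}
Run an admissible rule with no points. Let $\ce$ be the event that it guesses $0$, and let $q=\P(\ce)\ge1-\delta$. A single point escapes notice when it lies below $\sigma$, so $\E[\sigma;\ \ce]\le\delta$. Jensen's inequality gives
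\[
\E\,g(\sigma)\ge q\,g(\delta/q)\ge(1-\delta)\,g\big(\delta/(1-\delta)\big).
\]
The following rule attains this bound. With probability $\delta$, guess $1$ at once. Otherwise scan down to $\delta/(1-\delta)$, and guess $1$ exactly when a point has been seen. \qed

\end{document}
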